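\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\DPic}{\operatorname{DPic}}
\newcommand{\MF}{\operatorname{\mathsf{MF}}}
\newcommand{\gr}{\operatorname{\mathsf{gr}}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
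\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\z}{\mathbb{Z}}

\title[$N$-complexes and tensor structures]
{$N$-complexes and tensor structures on derived categories of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every characteristic, the connected acyclic quivers whose enhanced
derived category over an algebraically closed field admits a rigid monoidal structure.
In characteristic other than $2$ and $3$, these are the extended Dynkin quivers and those
of types $A_n$, $D_{2n}$, $E_6$, $E_8$. Type $D_{2n+1}$ occurs exactly in characteristic
$2$, and type $E_7$ exactly in characteristic $3$. We also determine for which $N$ the
homotopy category of $N$-complexes admits a rigid symmetric monoidal structure, and we
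construct semisimple tensor categories with fusion rules of types $E_6$ and $E_8$ from
$3$-, $4$- and $5$-complexes.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$, and let $\KK_N$ be
the homotopy category of $N$-complexes of finite total dimension over $k$.
Iyama, Kato and Miyachi \cite{IKM} proved that $\KK_N$ is the bounded derived category of
a quiver of type $A_{N-1}$. Thus $N$-complexes give no new triangulated category. What
they do give is a tensor product, introduced by Kapranov \cite{Ka} (see also \cite{Bi}),
in which every object has duals. This product is the basis of Khovanov's approach to
categorification at roots of unity \cite{Kh}. It is different from the vertexwise tensor
product of representations \cite{LS}, which is not rigid.

It is natural to ask how special this is: which quivers have such a product on their
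derived categories? In this paper we give a complete answer. For a finite acyclic quiver
$Q$, we denote by $\DD(Q)$ the category $\Db(\fmod kQ)$ with its standard enhancement.
A \emph{tensor structure} is a rigid monoidal structure on the enhanced category which is
$k$-linear and exact in each variable (Definition \ref{def}). We impose no condition on
the unit object, and no compatibility with a t-structure.

\begin{theorem}[Theorems \ref{exist}, \ref{dynkin} and \ref{wild}]\label{main}
Let $Q$ be a finite connected acyclic quiver. Then $\DD(Q)$ admits a tensor structure if
and only if one of the following holds.
\begin{enumerate}
\item $Q$ is of type $A_n$ $(n\ge1)$, $D_{2n}$ $(n\ge2)$, $E_6$ or $E_8$.
\item $Q$ is of type $D_{2n+1}$ $(n\ge2)$ and $p=2$.
\item $Q$ is of type $E_7$ and $p=3$.
\item $Q$ is an extended Dynkin quiver.
\end{enumerate}
\end{theorem}

Existence in types $A_n$, $E_6$, $E_8$ and in (4) follows quickly from known equivalences
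\cite{IKM,La,GL}. The work lies in the other constructions and in the necessity of the
list. In Section \ref{curves} we study two families of graded curve singularities, which
serve as models for types $D_n$ and $E_7$. In Section \ref{existence} we construct the
tensor structures. In Section \ref{obstruction} we exclude all other quivers, using the
fact that a tensor structure extends each morphism out of the unit, multiplicatively, to
a natural transformation. For $D_{2n+1}$ and $E_7$ the obstruction is a relation in a
Jacobian ring, and it disappears precisely for $p=2$ and $p=3$ respectively.

In Section \ref{symmetric} we turn to symmetric structures. The first part of the next
result shows that, in general, no change of Kapranov's product can make it symmetric.

\begin{theorem}[Theorem \ref{sym}]
\begin{enumerate}
\item $\KK_N$ admits a symmetric tensor structure if and only if $N=2$, or $p>0$ and
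$N\in\{p^r,2p^r\}$ for some $r\ge1$.
\item For $Q$ of type $E_6$, $E_7$ or $E_8$, the category $\DD(Q)$ admits a symmetric
tensor structure if and only if $Q$ is of type $E_7$ and $p=3$.
\end{enumerate}
\end{theorem}

In type $D_{2n}$ we obtain symmetric structures when $p=2$ or $2n-1$ is a power of $p$,
but we do not decide whether these are the only cases. Nor do we classify the tensor
structures on a given $\DD(Q)$.

The graphs in Theorem \ref{main}(1), other than $A_1$, are the principal graphs of
subfactors of index less than $4$, by Ocneanu, Bion-Nadal, Izumi and Kawahigashi; see
\cite{Oc,Kaw} and the categorical treatment \cite{KO}. Our proofs do not use that
classification, and (2) and (3) have no counterpart in it. In Section \ref{fusion} we show
that the exceptional fusion rules can be recovered from $N$-complexes, without solving
any equations for connections or associators.

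\begin{theorem}[Theorem \ref{fus}]
Let $p=0$ and $(N,\Delta)=(4,E_6)$ or $(5,E_8)$. Then the radical of
$\KK_3\boxtimes\KK_N$ is a tensor ideal. The quotient is a semisimple rigid monoidal
category containing an object whose fusion graph is the translation quiver $\z\Delta$.
\end{theorem}

\section{Preliminaries}

By an \emph{enhanced category} we mean a small idempotent complete $k$-linear stable
$\infty$-category, or equivalently a DG category up to Morita equivalence. We write
$\boxtimes$ for their tensor product over $k$, so that
$\per A\boxtimes\per B\simeq\per(A\otimes_kB)$. Quotients are tacitly idempotent
completed, and $\Hom$ is taken in the homotopy category. An enhanced category with a
tilting object $T$ is equivalent to $\per\End(T)$.

For exact $k$-linear functors $F,G:\cT\to\cT$, we write $\Nat(F,G)$ for
$\Hom_{\Fun(\cT,\cT)}(F,G)$. If $\cT=\per A$ for a finite dimensional algebra $A$ of finite
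global dimension, then $\Fun(\cT,\cT)$ is the bounded derived category of finite
dimensional $A$-bimodules \cite{To}. Notice that a non-zero element of $\Nat(F,G)$ may
vanish on every object.

\begin{definition}\label{def}
A \emph{tensor structure} (resp., \emph{symmetric tensor structure}) on an enhanced
category $\cT$ is a structure of an associative (resp., commutative) algebra with respect
to $\boxtimes$, such that every object has a left and a right dual. We denote the product
by $\otimes$ and the unit by $\one$.
\end{definition}

We use the following formal facts freely (cf.\ \cite{Lu}). A $k$-bilinear biexact
(symmetric) monoidal structure on an exact category induces one on its bounded derived
category, and on the quotient of the latter by any thick two-sided ideal. The objects
having duals form a thick subcategory. Hence the thick subcategory generated by a group
of invertible objects has a tensor structure, and tensor structures on $\cT$ and $\cT'$
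give one on $\cT\boxtimes\cT'$.

From now on $Q$ is finite, connected and acyclic. We write $D=\Hom_k(-,k)$, and denote
by $S$ the Serre functor of $\DD(Q)$ and by $\tau=S[-1]$ the Auslander--Reiten
translation.

\begin{lemma}\label{basic}
Suppose that $\cT=\DD(Q)$ has a tensor structure. Then the following hold.
\begin{enumerate}
\item The monoidal functor $\lambda:\cT\to\Fun(\cT,\cT)$, $X\mapsto X\otimes-$, induces
injections $\Hom(X,Y)\to\Nat(\lambda X,\lambda Y)$. In particular $\End(\one)=k$.
\item The object $L=\tau\one$ is invertible, and $L^{\otimes n}\simeq\tau^n\one$ for all
$n\in\z$.
\item If the structure is symmetric, then $L\otimes X\simeq\tau X$ for every $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Evaluation at $\one$ is a left inverse of $\lambda$, and $\Nat(\id,\id)$ is the center
$k$ of $kQ$.

(2), (3) Let $X'$ be the dual of $X$ for which $-\otimes X'$ is left adjoint to
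$-\otimes X$. We have functorial isomorphisms
\[\Hom(Y,S\one\otimes X)\simeq\Hom(Y\otimes X',S\one)\simeq D\Hom(\one,Y\otimes X')
\simeq D\Hom(X'',Y).\]
Thus $L\otimes X\simeq\tau(X'')$, which gives (3). Since $X\mapsto X''$ is an
equivalence, so is $\lambda L$, and hence $L$ is invertible. The last assertion of (2)
holds because autoequivalences commute with $\tau$.
\end{proof}

We also need the group $\DPic(Q)$ of isomorphism classes of autoequivalences of the
enhanced category $\DD(Q)$, which was computed by Miyachi and Yekutieli.

\begin{lemma}[\cite{MY}]\label{pic}
For a Dynkin quiver $Q$, the group $\DPic(Q)$ acts faithfully on the Auslander--Reiten
quiver $\z Q$. Moreover we have the following.
\begin{enumerate}
\item In type $D_{m+1}$ with $m\ge4$ even,
$\DPic(Q)=\langle\tau\rangle\times\langle\theta\rangle\simeq\z\times\z/2$, where $\theta$
exchanges the two short arms, and $\tau^m=\theta[-1]$.
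\item In type $E_7$, $\DPic(Q)=\langle\tau\rangle\simeq\z$ and $\tau^9=[-1]$.
\end{enumerate}
\end{lemma}

\section{Two families of curve singularities}\label{curves}

Let $W=y^e+x^my$ and $R=k[x,y]/(W)$, graded by $\deg x=a$ and $\deg y=b$ as in the
following table, where $w=\deg W$.
\[\begin{array}{c|c|c|c|c|c|c|c}
&e&m&a&b&w&n&\Delta\\ \hline
\text{case (D)}&2&m\ge3&1&m&2m&m+1&D_{m+1}\\
\text{case (E)}&3&3&2&3&9&7&E_7
\end{array}\]
The DG category $\MF(W)$ of graded matrix factorizations is an enhancement of
$\Db(\gr R)/\per R$ \cite{Or}, and its degree shift satisfies $(w)\simeq[2]$. Let $\cS$ be
the thick subcategory generated by the modules $k(j)$, $j\in\z$.

Set $P=R/(y)=k[x]$. Its complete resolution has the differentials $y$ and $y^{e-1}+x^m$,
which act on $P$ as $0$ and $x^m$. Therefore
\begin{equation}\label{homs}
\Hom(P,P(j)[2s])=\bigl(k[x]/(x^m)\bigr)_{j+sw},\qquad \Hom(P,P(j)[2s+1])=0.
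\end{equation}
In particular $P$ is a direct summand of $P/x^mP$ in the quotient category, so $P\in\cS$.
Conversely $k$ is the cone of $x:P(-a)\to P$. Thus the objects $P(j)$ also generate $\cS$.

Equivalences of the following kind are well known (see \cite{BIY}). We include a proof
since we need all characteristics and a particular tilting object.

\begin{proposition}\label{tilt}
Let $T_i=P(ai)$. Then $T=\bigoplus_{i=0}^{n-1}T_i$ is a tilting object of $\cS$, and
$\cS\simeq\DD(\Delta)$.
\end{proposition}

\begin{proof}
By \eqref{homs}, we have $\Hom(T,T[s])=0$ for $s\ne0$, and $\End(T)$ is the path algebra
of the linearly oriented quiver $A_n$ modulo the paths of length $m$. This algebra is
derived equivalent to $k\Delta$ \cite{HS}.

The category $\thick T$ contains $k(ai)$ for $1\le i\le n-1$. The perfect module
$(R/(x))(j)$ has composition factors $k(j),k(j-b),\dots,k(j-(e-1)b)$, so if $\thick T$
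contains all but one of them, then it contains all of them. In case (D) we start from
$k(1),\dots,k(m)$ and obtain every $k(j)$. In case (E) membership of $k(j)$ depends only
on $j$ modulo $9$. We start from the residues $2,4,6,8,1,3$, two in each class modulo $3$,
and again obtain every $k(j)$.
\end{proof}

Multiplication by $x$ is a DG natural transformation, and defines an element
$x\in\Nat(\id,(a))$ on $\cS$. The rest of this section is devoted to the following result.

\begin{proposition}\label{nat}
\begin{enumerate}
\item We have $\Nat(\id,(a))=kx$. In case (E), we have $(a)\simeq\tau^{-4}$ and
$\Nat(\id,\tau^{-j})=0$ for $j=1,2,3$.
\item If $p\ne e$, then $x^m\ne0$ in $\Nat(\id,(am))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The $r$-th term of the minimal bimodule resolution of the Nakayama algebra $\End(T)$
is a sum of the projective bimodules attached to the pairs of vertices $(i,i+\ell_r)$,
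where $\ell_{2c}=cm$ and $\ell_{2c+1}=cm+1$. This follows from the minimal resolutions of
the simple modules and \cite[1.5]{Ha}. Hence, for an autoequivalence $F$, the evaluation
map
\[\Nat(\id,F)\to\bigoplus_i\Hom(T_i,FT_i)\]
is injective provided that $\Hom(T_i,FT_{i+\ell_r}[-r])=0$ for all $i$ and all $r>0$.

In case (D) take $F=(1)$. By \eqref{homs}, this space vanishes for odd $r$. For $r=2c>0$
it is the component of $k[x]/(x^m)$ of degree $1-cm<0$, so it vanishes too.

In case (E), Lemma \ref{pic} and $(9)\simeq[2]$ give $(1)\simeq\tau^{-2}$. Then
\eqref{homs} says that $\Hom(P,\tau^{-u}P)\ne0$ only for $u=0,4,8$. Take $F=\tau^{-j}$
with $1\le j\le4$. The space in question corresponds to $u=j+4\ell_r-9r$, which is
$j-6c$ for $r=2c$ and $j-5-6c$ for $r=2c+1$. So $u<0$ whenever $r>0$, and evaluation is
injective. For $j\le3$ its target is zero.

Finally, in both cases an element of $\Nat(\id,(a))$ has components $c_ix$ on $T_i$ with
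$c_i\in k$. Naturality with respect to $x:T_i\to T_{i+1}$ gives $c_ix^2=c_{i+1}x^2$, and
$x^2\ne0$ since $m\ge3$. Thus all $c_i$ are equal.

(2) We test $x^m$ on a truncation of the diagonal, following the idea of Dyckerhoff's
computation of Hochschild cohomology \cite{Dy}. Put $W'=W(x',y')$ and
$\Gamma=\z^2/\z(w,-w)$. Give $x,y,x',y'$ the $\Gamma$-degrees $(a,0)$, $(b,0)$, $(0,a)$,
$(0,b)$. The external tensor product is a DG functor
\[\MF(W)\otimes_k\MF(-W')\to\MF^\Gamma(W-W'),\]
which is an isomorphism on morphism complexes. It sends a pair of Koszul factorizations
to the Koszul factorization. Hence, if $\cS'$ denotes the analogue of $\cS$ for $-W'$, it
identifies $\cS\boxtimes\cS'$ with the thick subcategory generated by the finite
dimensional $\Gamma$-graded modules over $R'=k[x,y,x',y']/(W-W')$. Under this
identification $x\boxtimes\id$ is multiplication by $x$. So it suffices to find such a
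module $K$ on which $x^m$ is non-zero in $\Db(\gr^\Gamma R')/\per R'$. We take
\[K=\bigl(k[x,y]/k[x,y]_{>w}\bigr)\otimes_kk[t]/(t^w-1),\qquad
\deg t=(-1,1),\quad x'=t^ax,\quad y'=t^by.\]

In the rest of the proof we use only the total degree, given by the sum $\Gamma\to\z$.
Put $\alpha=x-x'$ and $\beta=y-y'$, and write $W-W'=\alpha A+\beta B$ with $A$ and $B$
homogeneous of degrees $w-a$ and $w-b$. The maps
\[(u,v)\mapsto(Au+Bv,\ \alpha v-\beta u),\qquad
(g,h)\mapsto(\alpha g-Bh,\ \beta g+Ah)\]
form a matrix factorization of $W-W'$, and hence an acyclic $2$-periodic complex $E$ of
free $R'$-modules. The homology of $E\otimes_{R'}-$ vanishes on perfect complexes, so it
factors through the quotient category. It is therefore enough to show that $x^m$ acts
non-trivially on the homology of $E\otimes_{R'}K$.

Let $\nu=1+t+\dots+t^{w-1}$. Then $(g,h)=(\nu,0)$ is a cycle. Suppose that
\[x^m\nu=Au+Bv,\qquad\alpha v=\beta u,\]
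where we may take $u,v\in K$ homogeneous. Since $\deg x^m=w-b<w-a$, we have $u=0$ and
$v\in k[t]/(t^w-1)$. Now $\alpha v=0$ means $t^av=v$. As $a$ is prime to $w$, we get
$v=c\nu$ with $c\in k$. On setting $x'=x$ and $y'=y$, the polynomial $B$ becomes
$\partial W/\partial y$. Therefore
\[x^m\nu=c\,(ey^{e-1}+x^m)\nu,\]
which forces $c=1$ and $e=0$ in $k$. This contradicts $p\ne e$.
\end{proof}

\section{Existence of tensor structures}\label{existence}

\begin{theorem}\label{exist}
In each of the cases {\rm(1)--(4)} of Theorem \ref{main}, the category $\DD(Q)$ admits a
tensor structure.
\end{theorem}

We begin by recalling Kapranov's product. Let $q\in k$ be a root of the cyclotomic
polynomial $\Phi_N$. The Gaussian binomial coefficients $\binom Nj_q$ vanish for $0<j<N$,
since as polynomials they are divisible by $\Phi_N$. Hence the formula
\begin{equation}\label{kap}
d(u\otimes v)=du\otimes v+q^{\deg u}u\otimes dv
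\end{equation}
defines a biexact monoidal structure on the finite dimensional graded
$k[d]/(d^N)$-modules. Tensoring with $k(j)$ on either side is isomorphic to the degree
shift. Since every module is filtered by the $k(j)$, the projective modules form a
two-sided ideal. The stable category $\KK_N$ is the quotient of the bounded derived
category by the perfect complexes, and it is generated by the invertible objects $k(j)$.
Thus it has a tensor structure, which is symmetric if $q=\pm1$.

To obtain type $D_{2n}$, we replace the equation $d^N=0$ by the equation $d^N=z^2$ for a
second, odd, operator $z$.

\begin{proposition}\label{even}
Let $p\ne2$ and let $m\ge3$ be odd. Then $\DD(D_{m+1})$ admits a tensor structure. It
admits a symmetric one if $m$ is a power of $p$.
\end{proposition}

\begin{proof}
Let $R$ be as in case (D). Completing the square, we have $R=k[x,s]/(s^2+x^{2m})$ with
$\deg s=m$. On a graded module put $zu=(-1)^{\deg u}su$. Since $m$ is odd, a graded
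$R$-module is the same as a graded vector space with operators $x$ and $z$ of degrees $1$
and $m$ satisfying
\begin{equation}\label{rel}
xz=-zx,\qquad z^2=x^{2m}.
\end{equation}
Choose a root $q$ of $\Phi_{2m}$, so that $q^m=-1$. On a tensor product over $k$ of two
graded modules, define
\[x_1=x\otimes1,\quad x_2=q^{\deg}\otimes x,\quad
z_1=z\otimes1,\quad z_2=(-1)^{\deg}\otimes z.\]
Then $x_2x_1=qx_1x_2$, $z_2z_1=-z_1z_2$ and $x_iz_j=-z_jx_i$ for all $i,j$. It follows
that $x_1+x_2$ and $z_1+z_2$ satisfy \eqref{rel}. This gives a biexact monoidal structure
with unit $k$ on the category $\cA$ of finite dimensional graded $R$-modules, and exact
left and right actions of $\cA$ on $\gr R$. Tensoring with $k(j)$ on either side is again
isomorphic to the degree shift.

The functor $\Db(\cA)\to\Db(\gr R)$ is fully faithful, because a finite dimensional
submodule of $X\in\gr R$ embeds in $X/X_{\ge i}$ for large $i$. The subcategory $\cP$ of
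objects of $\Db(\cA)$ which are perfect over $R$ is a two-sided ideal, since the $k(j)$
generate $\Db(\cA)$. A morphism from a perfect complex $C$ to an object of $\Db(\cA)$ is
annihilated by some $x^i$. It therefore factors through the cone of $x^i:C(-i)\to C$,
which lies in $\cP$. By Verdier's criterion,
$\Db(\cA)/\cP\to\Db(\gr R)/\per R$ is fully faithful, and so it induces an equivalence
with $\cS$ after idempotent completion. The category $\Db(\cA)/\cP$ is generated by the
invertible objects $k(j)$, so Proposition \ref{tilt} gives the first assertion.

If $m$ is a power of $p$, then $q=-1$, and the sign rule gives a symmetry.
\end{proof}

\begin{proposition}\label{bad}
The category $\DD(D_n)$ for $p=2$ and any $n\ge4$, and the category $\DD(E_7)$ for $p=3$,
admit symmetric tensor structures.
\end{proposition}

\begin{proof}
In both cases $p=e$, so $W=y^p+x^my$ is additive in $y$. Hence $R$ is a cocommutative
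graded Hopf algebra over $k[x]$, free of rank $p$, with $y$ primitive. The graded
$R$-modules which are free of finite rank over $k[x]$ form an exact category with the
biexact symmetric product $\otimes_{k[x]}$ and the unit $P$. This category contains all
submodules of free modules in $\gr R$, so its bounded derived category is $\Db(\gr R)$.
As for any Hopf algebra, the projective modules form an ideal. Therefore
$\Db(\gr R)/\per R$ is symmetric monoidal. Its thick subcategory generated by the
invertible objects $P(j)$ is equivalent to $\DD(\Delta)$ by Proposition \ref{tilt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
We have $\KK_N\simeq\DD(A_{N-1})$ by \cite{IKM}, which settles type $A$. The algebras
$kA_2\otimes_kkA_3$ and $kA_2\otimes_kkA_4$ are derived equivalent to $kE_6$ and $kE_8$
(see \cite{La}). Thus
\begin{equation}\label{e68}
\DD(E_6)\simeq\KK_3\boxtimes\KK_4,\qquad\DD(E_8)\simeq\KK_3\boxtimes\KK_5
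\end{equation}
have tensor structures. Propositions \ref{even} and \ref{bad} cover the remaining Dynkin
cases. If $Q$ is extended Dynkin, then $\DD(Q)$ is the derived category of coherent
sheaves on a weighted projective line \cite{GL}. This is generated by line bundles, so the
derived tensor product of sheaves is a symmetric tensor structure.
\end{proof}

\section{Non-existence of tensor structures}\label{obstruction}

\subsection{Dynkin quivers}

\begin{theorem}\label{dynkin}
\begin{enumerate}
\item If $m\ge4$ is even and $\DD(D_{m+1})$ admits a tensor structure, then $p=2$.
\item If $\DD(E_7)$ admits a tensor structure, then $p=3$.
\end{enumerate}
\end{theorem}

We identify these categories with $\cS$ by Proposition \ref{tilt}. Both assertions will
follow from the next observation.

\begin{lemma}\label{key}
Suppose that $\cS$ has a tensor structure with an object $F$ such that
\[\lambda F\simeq(a),\qquad\Hom(\one,F)\ne0,\qquad\Hom(\one,F^{\otimes m})=0.\]
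Then $p=e$.
\end{lemma}

\begin{proof}
Take $0\ne f:\one\to F$. By Lemma \ref{basic}(1) and Proposition \ref{nat}(1), we have
$\lambda f=cx$ with $c\ne0$. Since $\lambda$ is monoidal, $\lambda(f^{\otimes m})$ is the
$m$-fold horizontal composite of $cx$, which is $c^mx^m$. But $f^{\otimes m}=0$, so
$x^m=0$ in $\Nat(\id,(am))$. Now apply Proposition \ref{nat}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dynkin}]
(1) Let $\Pi\subset\DPic(D_{m+1})$ be the subgroup consisting of the functors $\lambda U$
for invertible objects $U$. Since $(\lambda U)(\one)=U$, only the identity of $\Pi$ fixes
$\one$. The functor $\lambda L$ sends the indecomposable object $\one$ to $\tau\one$, so
it is $\tau$ or $\tau\theta$ by Lemma \ref{pic}. As $m$ is even, $\Pi$ contains $\tau^m$.
It also contains $[1]=\lambda(\one[1])$, hence $\theta$, and hence $\tau$. Thus
$\Pi=\DPic(D_{m+1})$, and in particular $\theta\one\not\simeq\one$.

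Next, $(2m)\simeq[2]\simeq\tau^{-2m}$ shows that $(1)$ is $\tau^{-1}$ or
$\tau^{-1}\theta$. Therefore $(m)\simeq\tau^{-m}\simeq\theta[1]$, and
$\Hom(P,\theta P)=0$ by \eqref{homs}. So $\theta P\not\simeq P$ as well. The
indecomposable objects not fixed by $\theta$ form a single orbit of the abelian group
$\DPic(D_{m+1})$. Consequently
\[\Hom(\one,\one(j))\simeq\Hom(P,P(j))\qquad(j\in\z).\]
This is non-zero for $j=1$ and zero for $j=m$. Since $(1)\in\Pi$, Lemma \ref{key}
applies.

(2) By Lemma \ref{pic} we have $\lambda L\simeq\tau$. We claim that every indecomposable
object $X$ satisfies $\Hom(X,\tau^{-j}X)\ne0$ for some $1\le j\le4$. Let $v$ be the vertex
of $E_7$ corresponding to the $\tau$-orbit of $X$. If $v$ is not an end vertex, there are
at least two paths from $X$ to $\tau^{-1}X$ and only one mesh relation, so $j=1$ works.
Let $v$ be an end vertex, at distance $c\le3$ from the branch vertex. The dimensions of
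$\Hom(X,-)$ at distance $i\le16$ from $X$ in $\z E_7$ form the vector $u_i$ given by
\[u_{-1}=0,\qquad u_0=e_v,\qquad u_{i+1}=Cu_i-u_{i-1},\]
where $C$ is the adjacency matrix. For $i\le c$, the vector $u_i$ is the unit vector at
the $i$-th vertex of the arm, and $u_{c+1}$ is the sum of the unit vectors at the other
two neighbours of the branch vertex. Then $u_{c+2}$ has entry $1$ at the branch vertex,
and this entry travels back along the arm, reaching $v$ in $u_{2c+2}$. Thus $j=c+1$ works.

Apply the claim to $X=\one$. By Lemma \ref{basic} we get $\Nat(\id,\tau^{-j})\ne0$, so
$j=4$ by Proposition \ref{nat}(1). Since $\tau^{-12}\simeq S\tau^{-4}$ and $\z E_7$ has no
oriented cycles, we have
\[\Hom(\one,\tau^{-12}\one)\simeq D\Hom(\tau^{-4}\one,\one)=0.\]
Hence Lemma \ref{key} applies to $F=L^{\otimes-4}$.
\end{proof}

\subsection{Wild quivers}

\begin{theorem}\label{wild}
If $Q$ is wild, then $\DD(Q)$ admits no tensor structure.
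\end{theorem}

Let $A=kQ$. We use the following known facts (see \cite{Ke}). If $X\ne0$ is a regular
module, then every coordinate of the dimension vector of $\tau^iX$ tends to infinity as
$i\to\pm\infty$. The same holds as $i\to-\infty$ if $X$ is preprojective. Moreover, by a
result of Baer \cite{Ba}, a regular module $X\ne0$ satisfies $\Hom(X,\tau^iX)\ne0$ for
$i\gg0$. The next lemma goes back to Kerner and Lukas, and we prove it in the form we
need.

\begin{lemma}\label{regular}
Let $X\ne0$ be a regular module.
\begin{enumerate}
\item Given $c$, we have $\Hom(\tau^iX,Y)=0$ for all sufficiently large $i$ and all
regular modules $Y$ with $\dim Y\le c$.
\item Every preprojective module embeds in a finite direct sum of modules $\tau^iX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image $Z$ of a non-zero morphism $\tau^iX\to Y$ is regular. Since $\tau^{-1}$ is
right exact, $\tau^{-i}Z$ is a quotient of $X$. But there are only finitely many
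possibilities for the dimension vector of $Z$, and this vector determines
$\dim\tau^{-i}Z$, which tends to infinity. So $i$ is bounded.

(2) Let $V$ be preprojective, and let $U$ be the intersection of the kernels of all
morphisms $V\to\tau^iX$, $i\in\z$. Then $V/U$ embeds in a finite direct sum of the
$\tau^iX$, so it has no preinjective summand. By (1),
\[\Ext^1(V/U,\tau^iX)\simeq D\Hom(\tau^{i-1}X,V/U)=0\qquad(i\gg0).\]
For such $i$, every morphism $U\to\tau^iX$ extends to $V$, and is therefore zero. Since
$U$ is preprojective and $\tau^iX$ is sincere for all large $i$, this forces $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
Suppose that there is a tensor structure. Transporting it by an autoequivalence, we may
assume that $\one$ is an indecomposable module which is regular or projective. Let
$G=\lambda L$, and let $\cC\simeq\z Q$ be the Auslander--Reiten component containing the
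projective modules.

The components with finitely many $\tau$-orbits are the $\cC[i]$, so $G$ permutes them.
Since $G\one\simeq\tau\one$, it preserves $\cC$. Indeed, either $\one\in\cC$, or $\one$ is
regular and $\cC$ is the only $\cC[i]$ with non-zero morphisms to $\one$, and likewise
to $\tau\one$. Some power $G^s$ with $s>0$ preserves each $\tau$-orbit in $\cC$. As $Q$ is
connected, $G^s$ acts on the objects of $\cC$, and hence on the Grothendieck group, as
$\tau^t$ for some $t$. Then $[\tau^s\one]=[\tau^t\one]$, and the growth of dimension
vectors gives $t=s$. Thus $H=\tau^{-s}G^s$ fixes each indecomposable projective module. It
restricts to an autoequivalence of $\fmod A$ preserving dimension vectors and regular
modules. In what follows, $n$ is a large positive multiple of $s$.

Assume that $\one$ is regular. The bimodule complex representing $G^n$ has cohomology
only in degree $1$, since $G^nA\simeq\tau^nA\simeq(\tau^{n-1}DA)[-1]$. Hence
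$\Nat(\id,G^n)=0$. By Lemma \ref{basic} we get $\Hom(\one,\tau^n\one)=0$, contradicting
Baer's result.

Assume that $\one$ is projective. Fix a regular module $X\ne0$. By Lemma
\ref{regular}(1),
\[\Hom(G^nX,X)\simeq\Hom(\tau^nX,H^{-n/s}X)=0,\]
and therefore $\Hom(G^n\tau^iX,\tau^iX)=0$ for all $i$. Since $\tau^{-n}\one$ is sincere,
there is a non-zero morphism $f:\one\to G^{-n}\one$. It is the value at $\one$ of
$z=\lambda f:\id\to G^{-n}$. By Lemma \ref{regular}(2) there is a monomorphism of modules
$\iota:G^{-n}\one\to Y$, where $Y$ is a direct sum of modules $\tau^iX$. The
transformation $z$ vanishes on each $G^n\tau^iX$, hence on $G^nY$. By naturality,
\[\iota\circ f=z_{G^nY}\circ G^n(\iota)=0.\]
So $f=0$, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Symmetric tensor structures}\label{symmetric}

\begin{theorem}\label{sym}
\begin{enumerate}
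\item $\KK_N$ admits a symmetric tensor structure if and only if $N=2$, or $p>0$ and
$N\in\{p^r,2p^r\}$ for some $r\ge1$.
\item $\DD(E_6)$ and $\DD(E_8)$ admit no symmetric tensor structure, and $\DD(E_7)$
admits one if and only if $p=3$.
\end{enumerate}
\end{theorem}

To prove this, we use Atiyah's cyclic power operations \cite{At}. Let $\Omega$ be the set
of complex eigenvalues of $\tau$ on $K_0(\DD(Q))$.

\begin{lemma}\label{adams}
Suppose that $\DD(Q)$ has a symmetric tensor structure. Then $\Omega$ is stable under
$t\mapsto t^\ell$ for every odd prime $\ell\ne p$. If $p\ne2$, then it is stable under
$t\mapsto\varepsilon t^2$ for some fixed $\varepsilon\in\{\pm1\}$.
\end{lemma}

\begin{proof}
Let $\ell\ne p$ be a prime and $\zeta\in k$ a primitive $\ell$-th root of unity. Decompose
$X^{\otimes\ell}$ into eigenobjects for the cyclic permutation, and put
\[\psi(X)=[(X^{\otimes\ell})_1]-[(X^{\otimes\ell})_\zeta].\]
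For a cofiber sequence $X\to Y\to Z$, the object $Y^{\otimes\ell}$ has an equivariant
filtration whose factors are $X^{\otimes\ell}$, $Z^{\otimes\ell}$ and objects induced from
the trivial subgroup. The latter have isomorphic eigenobjects. Hence $\psi$ induces an
additive endomorphism of $K_0$.

The symmetry on $L\otimes L$ is a scalar $\varepsilon=\pm1$, and that on
$L^{\otimes j}\otimes L^{\otimes j}$ is $\varepsilon^j$. So $\psi([L]^j)$ is
$[L]^{\ell j}$ for odd $\ell$, and $(\varepsilon[L]^2)^j$ for $\ell=2$. Let $g$ be the
minimal polynomial of $\tau$ on $K_0$. By Lemma \ref{basic}(3), $\tau$ is multiplication
by $[L]$. Applying $\psi$ to $g([L])=0$, we obtain $g(\tau^\ell)=0$, respectively
$g(\varepsilon\tau^2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
(1) For the listed $N$, one of $\pm1$ is a root of $\Phi_N$ in $k$, and \eqref{kap} is
symmetric. Conversely, $\Omega$ consists of the $N$-th roots of unity other than $1$. By
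Lemma \ref{adams}, no odd prime $\ell\ne p$ divides $N$. If $4$ divides $N$, then $\Omega$
contains $-1$ and $\sqrt{-1}$, and $t\mapsto\varepsilon t^2$ sends one of them to $1$. So
this can happen only for $p=2$.

(2) For $E_8$, the set $\Omega$ consists of the roots of unity of order $30$. It is stable
under neither $t\mapsto t^3$ nor $t\mapsto t^5$. For $E_6$, it consists of those of orders
$3$ and $12$. It is not stable under $t\mapsto t^3$, so $p=3$. But for either sign, the
image of $\Omega$ under $t\mapsto\varepsilon t^2$ contains an element of order $6$. The
assertion for $E_7$ follows from Proposition \ref{bad} and Theorem \ref{dynkin}.
\end{proof}

\section{Fusion rules of types $E_6$ and $E_8$}\label{fusion}

Throughout this section, $p=0$ and $(N,\Delta)=(4,E_6)$ or $(5,E_8)$. Let
$\cT=\KK_3\boxtimes\KK_N\simeq\DD(\Delta)$ as in \eqref{e68}, with the tensor structure
induced by \eqref{kap}, and let
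\begin{equation}\label{ar}
L\to M\to\one\xrightarrow{\ \delta\ }S\one
\end{equation}
be the Auslander--Reiten triangle ending in the unit. The idea of tensoring such a
triangle with other objects is due to Auslander and Carlson \cite{AC} in the case of
group algebras.

\begin{theorem}\label{fus}
\begin{enumerate}
\item For every indecomposable $X\in\cT$, the tensor product of \eqref{ar} with $X$ on
either side is an Auslander--Reiten triangle ending in $X$.
\item The radical of the homotopy category of $\cT$ is a two-sided tensor ideal. The
quotient is a semisimple rigid monoidal category whose simple objects are the vertices of
$\z\Delta$, and
\[M\otimes X\simeq\bigoplus_{Y\to X\ \mathrm{in}\ \z\Delta}Y\simeq X\otimes M.\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We treat $\delta\otimes X$, the other side being the same. In $\KK_3$ and $\KK_N$,
tensoring with $\tau\one$ on either side acts on objects as the degree shift by one,
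which is $\tau$. By Lemma \ref{pic} these functors are isomorphic to $\tau$. Taking
external products, we get $S\one\otimes-\simeq S\simeq-\otimes S\one$ on $\cT$. Since
$\Hom(X,SX)\simeq D\End(X)=k$, it suffices to show that $\delta\otimes X\ne0$.

Put $A=k\Delta$. The element $\lambda\delta\in\Nat(\id,S)$ is a bimodule morphism
$A\to DA$, that is, a trace function on $A$. Let $\varrho(X)\in k$ be the value on $1_X$
of $\delta\otimes X\in\Hom(X,SX)\simeq D\End(X)$. For a bounded complex $X$ of projective
modules, $\varrho(X)$ is the alternating sum of the traces of the identity maps of its
terms. Hence $\varrho$ extends to a $\mathbb{Q}$-linear map
$V=K_0(\cT)\otimes\mathbb{Q}\to k$, and $\varrho(\one)\ne0$.

Suppose that $\delta\otimes X=0$ for an indecomposable $X$. Then
$\delta\otimes X\otimes L^{\otimes i}=0$ for all $i$, so $\varrho$ vanishes on the
$\tau$-stable subspace $V'$ generated by the root $[X]$. In type $E_8$ the characteristic
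polynomial $\Phi_{30}$ of $\tau$ is irreducible. So $V'=V$, a contradiction.

In type $E_6$ we have $V=V_3\oplus V_{12}$, where $\tau$ has characteristic polynomial
$\Phi_i$ on $V_i$. Every $\tau$-orbit of roots has $12$ elements, so $V'\supset V_{12}$.
Let $M_4$ be the $4$-complex $k\xrightarrow{1}k$ in degrees $0$ and $1$, which is the
middle term of the Auslander--Reiten triangle ending in the unit of $\KK_4$. Put
$Z=\one\boxtimes M_4$. We have $\tau^3\simeq[-2]$ on $\KK_3$ and
$\tau^2M_4\simeq M_4[-1]$, while $\tau=(\tau\boxtimes\tau)[1]$ on $\cT$. Thus
$\tau^6Z\simeq Z[-1]$, so $[Z]\in V_{12}$ and $\varrho(Z)=0$. Since $\End(Z)=k$, we get
$\delta\otimes Z=0$.

On the other hand, $\delta=\delta_3\boxtimes\delta_4$ for the corresponding morphisms in
the two factors. If $u$ generates $M_4$, then
$d^2(u\otimes u)=(1+q)\,du\otimes du\ne0$ since $q^2=-1$. So $M_4\otimes M_4$ has an
indecomposable summand of length $3$, and it is not isomorphic to $M_4\oplus\tau M_4$ in
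$\KK_4$. Therefore $\delta_4\otimes M_4\ne0$, and
$\delta\otimes Z=\delta_3\boxtimes(\delta_4\otimes M_4)\ne0$, a contradiction.

(2) Let $f:X\to Y$ be a morphism. By (1), $\delta\otimes Y$ is the direct sum of the
connecting morphisms of the Auslander--Reiten triangles ending in the indecomposable
summands of $Y$. Hence $f$ lies in the radical if and only if
$\delta\otimes f=(\delta\otimes Y)\circ f$ is zero, and similarly if and only if
$f\otimes\delta=0$. The first description shows that the radical is a right tensor ideal,
and the second that it is a left one. The quotient of a Krull--Schmidt category by its
radical is semisimple, with the same indecomposable objects, and a monoidal functor
preserves duals. The formula for $M\otimes X$ and $X\otimes M$ follows from (1).
\end{proof}

\end{document}
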